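\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrS}{\mathscr{S}}
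\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Degrees of freedom of the functions and random fields\\ subject to PDE constraints of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a linear differential operator with smooth coefficients on a bounded Lipschitz domain of $\R^d$. We prove that the constraint $Lu=0$, taken in the sense of distributions, lowers the dimension of approximation and regression problems from $d$ to at most $d-1$, whatever the type of $L$. For all $s,\eps>0$, the solutions in a ball of $H^s$ have Kolmogorov widths $O(n^{-s/(d-1+\eps)})$. For a scalar operator we only assume that the coefficients do not all vanish to infinite order at one point. For a system we assume that each point has a noncharacteristic direction. No boundary condition, well-posedness or solvability is used. As a consequence, for $s>d/2$, a rescaled Mat\'ern process conditioned on a scalar PDE attains the regression rate $n^{-2s/(2s+d-1+\eps)}$. The same bound on the minimax risk holds for fully nonlinear systems when $s$ is large in terms of $\eps$. We show that the number $d-1$ cannot be lowered for noncharacteristic square analytic systems of positive order on almost every small ball, for the wave equation in a heterogeneous medium, and for the Euler and Navier--Stokes equations. The proof counts approximate solutions by an induction on scales in phase space.
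\end{abstract}

\noindent\emph{Key words.} Partial differential equations, Gaussian process regression, Kolmogorov widths, minimax rates, wave packets.

\section{Introduction}

Suppose that an unknown function $u$ on a domain $\calD\subset\R^d$, $d\ge2$, has to be recovered from point values, and that it is known to solve a partial differential equation (PDE)
\begin{equation}\label{eq:pde}
Lu:=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha u=0 .
\end{equation}
Time, if present, is one of the $d$ variables. Henderson, Noble and Roustant \cite[Proposition 3.5]{HNR} determined which random field priors encode this knowledge. Consider a centered measurable second order field with covariance $k$ and locally integrable standard deviation. Almost all its sample paths solve \eqref{eq:pde} in the sense of distributions if and only if every function $k(x,\cdot)$ does. Their criterion applies to equations of any type and with variable coefficients.

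The reason for using such priors is the belief that they need less data. If one only knows that $u$ lies in a ball of the Sobolev space $H^s$, the best mean squared error from $n$ noisy values is of order $n^{-2s/(2s+d)}$. What does \eqref{eq:pde} add? One expects a solution to be determined by data on a hypersurface, so that $d$ should become $d-1$. This reasoning needs a well-posed initial or boundary value problem, and a general equation has none. The Cauchy problem is usually unstable, and with smooth coefficients both uniqueness and local solvability can fail \cite{Hor}.

We show that the expected gain is nevertheless always there. Under a weak nondegeneracy condition, for every $\eps>0$ there is an exponent $M$ such that, for all $s>0$ and $\lambda\ge1$, some linear space $E_\lambda$ satisfies
\begin{equation}\label{eq:main}
\dim E_\lambda\le C\lambda^{d-1+\eps},\qquad
\dist_{L^2}(u,E_\lambda)\le C\big(\lambda^{-s}\|u\|_{H^s}+\lambda^{M}\|Lu\|_{H^{-m}}\big)\quad\forall u\in H^s(\calD).
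\end{equation}
Without the last term, a dimension of order $\lambda^d$ would be needed. Inequality \eqref{eq:main} covers approximate solutions and is uniform in the coefficients. It can therefore be applied to the linearizations of a nonlinear equation, which gives the same reduction for sufficiently regular solutions of nonlinear systems.

\subsection*{Related literature}
Gaussian process (GP) priors supported by solutions have been built for many particular equations, as reviewed in \cite{HNR}, and for all constant coefficient systems in \cite{HLR}. Doum\`eche, Bach, Biau and Boyer \cite{DBBB1} bounded the error of regression with a linear PDE penalty by the effective dimension of a kernel, which they estimated for $L=d/dx$. In \cite{DBBB2} they point out that the effect of a general operator on the rate is unknown, and study it numerically. Further upper bounds for such kernel methods are given in \cite{BBMR}.

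The closest work is that of Doum\`eche \cite{Dou}. He obtains the minimax rate $n^{-2s/(2s+d-1)}$ for two classes of scalar operators with \emph{constant} coefficients: elliptic operators of order $m>d/2$ and, up to a logarithm, hyperbolic operators of order $1$ or $2$. On these classes his results are finer than ours, since they lose no power $n^\eps$ and give the exact dependence on a model error. He notes that parabolic, variable coefficient and nonlinear equations are covered there only by a lower bound. The results we know for nonlinear equations rely on a well-posed evolution, as do the entropy bounds for conservation laws \cite{DG} and the posterior consistency theorem for the two dimensional Navier--Stokes equations \cite{NT}. Related counts of degrees of freedom appear in the study of the functional dimension of hypoelliptic equations \cite{MK}, and for Taylor polynomials of solutions in quasi-Trefftz methods \cite{IMPS}.

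In the language of semiclassical analysis, with $h=1/\lambda$, inequality \eqref{eq:main} bounds the number of very small singular values of an operator by $h^{1-d-\eps}$. The usual general bound is $O(h^{\kappa-d})$, where $\kappa$ comes from the volume of the sublevel sets of the symbol and deteriorates at multiple characteristics \cite{Sj}. Precise asymptotics are known for the $\bar\partial$ operator \cite{HSV}. Our proof follows the principle of Fefferman and Phong that states should be counted by canonically deformed boxes rather than by volume \cite{Fef}. It also borrows three known devices: derivative bounds for semialgebraic functions \cite{Gro,KP}, the approximation of symplectic maps by shears (see e.g.\ \cite{Tur}), and elimination by dimension counting (see e.g.\ \cite{Lip}).

\subsubsection*{Contribution and organisation of the paper}
Section \ref{sec:back} collects standard tools. Section \ref{sec:main} proves \eqref{eq:main} (Theorem \ref{thm:main}), shows that it is false for $\eps=0$, and deduces an entropy bound for nonlinear systems (Theorem \ref{thm:nl}). Section \ref{sec:gp} derives the regression rates, gives a GP model that attains them, and proves lower bounds. Section \ref{sec:concl} lists what remains open.

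\section{Background}\label{sec:back}

We write $\|\cdot\|$ for $L^2$ norms, and $a\lesssim b$ for $a\le Cb$ with $C$ depending only on the fixed parameters. The notation $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\subsection{Approximation and regression}

\subsubsection{Sobolev spaces}
The set $\calD$ is a bounded Lipschitz domain, and functions on $\calD$ take values in $\R^q$. The space $H^s(\calD)$ consists of the restrictions of elements of $H^s(\R^d)$, with the quotient norm. For an open set $O$, $H^{-m}(O)$ is the dual of $H^m_0(O)$. For $0\le s'\le s$,
\begin{equation}\label{eq:interp}
\|u\|_{H^{s'}}\lesssim\|u\|^{1-s'/s}\|u\|_{H^s}^{s'/s}.
\end{equation}

\subsubsection{Singular values}\label{sub:sv}
Let a Hilbert space $H$ be compactly embedded in $L^2(\calD)$. It has an orthonormal basis $(e_j)$ that is also orthogonal in $L^2$, with $\sigma_j:=\|e_j\|$ nonincreasing. The number $\sigma_{n+1}$ is the Kolmogorov $n$-width of the unit ball of $H$. Suppose that $\|u\|\le C\|u\|_H$ on a subspace of codimension $n$. Then $\sigma_{n+1}\le C$ by the min-max principle, so every $u\in H$ is within distance $C\|u\|_H$ of the span of $e_1,\dots,e_n$.

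\subsubsection{Minimax risk}\label{sub:risk}
One observes $Y_i=u(x_i)+G_i$ for $1\le i\le n$, where the $x_i$ are uniform on $\calD$, the $G_i$ are standard Gaussian, and all are independent. For a class $\calC$, put $\calR_n(\calC)=\inf_{\hat u}\sup_{u\in\calC}\mathbb E\|\hat u-u\|^2$. Let $\Ent(\vartheta,\calC)$ be the logarithm of the least number of $L^2$ balls of radius $\vartheta$, centered in $\calC$, that cover $\calC$. We use two classical facts.
\begin{enumerate}[label=(R\arabic*)]
\item If $\calC$ is bounded in $L^\infty$ and $\Ent(\vartheta,\calC)\lesssim\vartheta^{-b}$, then $\calR_n(\calC)\lesssim n^{-2/(2+b)}$ \cite{YB}.
\item If $\calC$ contains the $L^2$ ball of radius $\vartheta$ of a $J$-dimensional space, then $\calR_n(\calC)\gtrsim\min(\vartheta^2,J/n)$. This is Assouad's lemma \cite[Theorem 2.12]{Tsy}.
\end{enumerate}

\subsection{Tools from phase space analysis}
In this subsection functions are complex valued and defined on $\R^d$, and $\scrS$ is the Schwartz space. See \cite{Fol} for details.

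\subsubsection{Wave packets}
Let $Z=(X,D)$, where $X_j$ is multiplication by the $j$th coordinate and $D_j=-i\partial_j$. For $z=(x,\xi)\in\R^{2d}$ put $W_zf(y)=e^{i\xi\cdot y}f(y-x)$. Then $W_z^*ZW_z=Z+z$, and $W_zW_w$ equals $W_{z+w}$ up to a constant of modulus one. With $\varphi(y)=\pi^{-d/4}e^{-|y|^2/2}$ and $\varphi_z=W_z\varphi$,
\begin{equation}\label{eq:res}
\ip ug=(2\pi)^{-d}\int\ip u{\varphi_z}\ip{\varphi_z}g\,dz .
\end{equation}

\subsubsection{Hermite functions}\label{sub:herm}
The Hermite function $h_\beta$ is an eigenfunction of $\calN=(|Z|^2-d)/2$ with eigenvalue $|\beta|$, called its level. Let $\Pi_n$ be the projection on the span $\calH_n$ of the levels at most $n$, whose dimension is $O(n^d)$. A monomial of degree $j$ in $Z$ changes the level by at most $j$ and has norm $O(n^{j/2})$ on $\calH_n$. Moreover
\begin{equation}\label{eq:herm}
\|(1-\Pi_n)g\|\le n^{-j}\|\calN^jg\|,\qquad
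(2\pi)^{-d}\int|z|^2|\ip u{\varphi_z}|^2dz=2\ip{(\calN+d)u}u .
\end{equation}

\subsubsection{Operators with polynomial coefficients}
For $R\ge1$, let $\calA(R,K)$ be the set of operators
\[
P=\sum_{|\alpha|+|\beta|\le K}c_{\alpha\beta}(X/R)^\alpha(D/R)^\beta,\qquad|c_{\alpha\beta}|\le K .
\]
Since $[X_j/R,D_j/R]=i/R^2$, any noncommutative polynomial in $Z/R$ with bounded degree and coefficients lies in $\calA(R,K')$ for a bounded $K'$. The symbol $p$ of $P$ is obtained by replacing $(X,D)$ with $(x,\xi)$. It satisfies $|\partial^\alpha p(z)|\lesssim R^{-|\alpha|}$ for $|z|\le R$. We measure the size of $P$ at $z$ by
\[
\nu_P(z)=\max_\alpha|\partial^\alpha p(z)| .
\]
The operator $W_z^*PW_z$ has symbol $p(z+\cdot)$, and a differential operator of order at most $K$ that annihilates $\calH_K$ is zero. By equivalence of norms in finite dimension,
\begin{equation}\label{eq:nu}
\nu_P(z)\lesssim\max_{|\beta|\le K}\|PW_zh_\beta\|,\qquad\|PW_zf\|\lesssim\nu_P(z)\ \text{ for $f$ in a bounded subset of $\scrS$}.
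\end{equation}

\subsubsection{Tame maps}
The group $\mathrm U(d)$ of orthogonal symplectic matrices acts transitively on the unit sphere of $\R^{2d}$. Each $S\in\mathrm U(d)$ has a unitary metaplectic operator $U$, which commutes with $\calN$ and satisfies $U^*ZU=SZ$ and $W_{Sz}^*UW_z=c(z)U$ with $|c(z)|=1$. We call a map \emph{$K$-tame} if it is a composition of at most $K$ maps, each of which is in $\mathrm U(d)$ or is a shear
\[
(x,\xi)\mapsto(x,\xi_1+cx_1^j,\xi_2,\dots,\xi_d),\qquad|c|\le K,\quad2\le j\le K .
\]
Such a map fixes $0$, and its inverse is $K$-tame.

\subsection{Tools from semialgebraic geometry}\label{sub:semi}
A semialgebraic set has bounded complexity if it is defined by a bounded number of polynomials of bounded degree. First order definitions preserve this property. We use the following facts about such a set $V\subset[-2,2]^n$, with constants depending only on $n$, $k$ and the complexity.
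\begin{enumerate}[label=(G\arabic*)]
\item $V$ is a union of $O(1)$ cylindrical cells of class $C^{k+1}$ and bounded complexity. The boundary of $V$ has dimension less than $n$ \cite[Chapters 3, 4 and 7]{vdD}.
\item If $\dim V\le j$, then $V$ is covered by $O(\delta^{-j})$ balls of radius $\delta\le1$ \cite[Chapter 5]{YC}.
\item The intersection of $V$ with a ball of radius $\delta$ has $O(1)$ connected components. Two points of a component are joined within it by a path of length $O(\delta)$ \cite[Chapter 4]{YC}.
\end{enumerate}

\section{Degrees of freedom under differential constraints}\label{sec:main}

In \eqref{eq:pde}, the $a_\alpha$ are real $q'\times q$ matrices, smooth on $\overline\calD$.

\begin{definition}[Nondegenerate operators]
We call $L$ nondegenerate if one of the following holds.
\begin{enumerate}[label=(H\arabic*)]
\item $q=q'=1$, and at no point of $\overline\calD$ do all the $a_\alpha$ vanish to infinite order.
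\item There is $B$ such that each $x\in\calD$ has a unit vector $\xi\in\R^d$ with $|\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha v|\ge|v|/B$ for all $v\in\R^q$.
\end{enumerate}
\end{definition}

Condition (H2) asks for a single noncharacteristic direction at each point, whereas ellipticity asks for all of them. The operator may change type, have characteristics of varying multiplicity, or fail to be locally solvable.

\begin{theorem}[A linear PDE removes one dimension]\label{thm:main}
Let $L$ be nondegenerate and $\eps>0$. There is $M$ such that, for every $s>0$, there are a constant $C$ and subspaces $E_\lambda\subset L^2(\calD)$, $\lambda\ge1$, satisfying \eqref{eq:main}.

Under (H2), $M$ depends only on $(d,m,q,\eps)$. Moreover there is $K=K(d,m,q,\eps)$ such that coefficients of class $C^K$ suffice, and $C$ depends on them only through $B$ and their $C^K$ norm.
\end{theorem}

We first prove a phase space version for operators with polynomial coefficients, and then reduce the theorem to it.

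\subsection{The case of polynomial coefficients}

A ball of radius $R$ in phase space carries about $R^{2d}$ independent functions. The next result says that only about $R^{2d-2}$ of them can be almost annihilated by $P$.

\begin{proposition}[Counting approximate solutions]\label{prop:key}
For all $\gamma>0$ and $A\ge1$ there is $M=M(d,\gamma,A)\ge0$ such that, for all $K$ and $N$, the following holds with some constant $C$. Let $R\ge1$ and $P\in\calA(R,K)$, with $\nu_P\ge R^{-A}/K$ on $B(0,2R)$. Then there is a space $E\subset L^2(\R^d)$ of dimension at most $CR^{2d-2+\gamma}$ such that
\begin{equation}\label{eq:key}
|\ip u{\varphi_z}|\le C\big(R^M\|Pu\|+R^{-N}\|u\|\big)\qquad\text{for all }u\in\scrS\cap E^\perp,\ |z|\le R .
\end{equation}
\end{proposition}

It is essential that $M$ does not depend on the degree $K$, because smooth coefficients will later be replaced with Taylor polynomials whose degree is chosen after $M$.

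The plan of the proof is as follows, ignoring small powers of $R$. Outside a unit neighbourhood of an algebraic hypersurface, $P$ can be inverted on wave packets. A symplectic change of variables turns this neighbourhood into a slab $\{|\xi_1|\le1,\ |z|\le R\}$. A dilation in the plane $(x_1,\xi_1)$ turns the slab into a union of $R^{d-1}$ balls of radius $\sqrt R$, on which the same problem reappears. The number $n(R)$ of conditions thus obeys $n(R)\lesssim R^{d-1}n(\sqrt R)$, which gives $R^{2d-2}$. Three lemmas are needed to carry this out.

\begin{lemma}[Covering a hypersurface]\label{lem:cover}
Let $\Theta\ne0$ be a real polynomial on $\R^n$, let $n,k\ge2$ and $0<\delta_0<1$. The set $V=\{\Theta=0\}\cap[-2,2]^n$ is covered by
\begin{enumerate}[label=(\roman*)]
\item $O(\delta_0^{2-n})$ balls of radius $\delta_0$, and
\item for each $\delta=2^i\delta_0\le1$ with $i\ge0$, $O(\delta^{2-n})$ patches of size $\delta$.
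\end{enumerate}
A patch of size $\delta$ is, up to a permutation of the coordinates, the graph over a ball $B(y_0,\delta)\subset\R^{n-1}$ of a function $g$ with $|\partial^\alpha g|\lesssim\delta^{1-|\alpha|}$ on $B(y_0,2\delta)$ for $1\le|\alpha|\le k$. The constants depend only on $n$, $k$ and $\deg\Theta$.
\end{lemma}

\begin{proof}
Decompose $V$ into cells by (G1). Split each cell of dimension $n-1$ according to which coordinate of its normal is largest in modulus. Decompose each part again, with that coordinate placed last. By (G2), all cells of dimension at most $n-2$ fit in the balls (i). The other cells contain no vertical segment. Each is therefore the graph of a $C^{k+1}$ function $g$ on an open set $O\subset\R^{n-1}$, with $|\partial_jg|\le1$.

Let $Y$ be the union of $\partial O$ and of the boundaries of the sets $\{\partial^\alpha g>0\}$, $|\alpha|\le k+1$. It has bounded complexity and dimension at most $n-2$. For $y\in O$ put $r(y)=\dist(y,Y)\le2$. The ball $B(y,r(y))$ lies in $O$, and no derivative of $g$ of order at most $k+1$ changes sign on it. So for $|\beta|\le k-1$, the function $\partial^\beta g$ is convex or concave there along each coordinate direction. Hence
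\[
|\partial_j\partial^\beta g(y)|\le4r(y)^{-1}\sup_{B(y,r(y)/2)}|\partial^\beta g| .
\]
By induction, $|\partial^\alpha g(y)|\lesssim r(y)^{1-|\alpha|}$ for $1\le|\alpha|\le k$.

By (G2), the set $\{4\delta\le r<8\delta\}$ is covered by $O(\delta^{2-n})$ balls of radius $\delta$ centered in it. These give the patches. The set $\{r<4\delta_0\}$ is covered by $O(\delta_0^{2-n})$ balls of radius $\delta_0$. By (G3) and the gradient bound, the part of the graph above each of them fits in $O(1)$ balls of radius $\delta_0$.
\end{proof}

\begin{lemma}[Straightening]\label{lem:straight}
Let $k\ge2$, and let $F$ be a real function on the unit ball of $\R^{2d}$ with $F(0)=0$, $a:=|\nabla F(0)|\ge1$ and $\|F\|_{C^k}\le B$. There is a $K$-tame map $\kappa$ with $F(\kappa(w))=a\,\xi_1(w)+O(|w|^k)$ for $|w|\le c$. Here $K$, $c>0$ and the implied constant depend only on $d,k,B$.
\end{lemma}

\begin{proof}
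An element of $\mathrm U(d)$ makes the linear part equal to $a\xi_1$. Suppose that $F\circ\kappa=a(\xi_1+f)+O(|w|^{j+1})$, with $f$ a homogeneous polynomial of degree $j$ and $2\le j<k$. Let $H=\int_0^{x_1}f\,dx_1$. Powers of linear forms span the homogeneous polynomials, so $H=\sum_ic_il_i^{j+1}$ with a fixed finite family of unit linear forms $l_i$ and bounded $c_i$.

The time one Hamiltonian flow of $c_il_i^{j+1}$ is a shear conjugated by an element of $\mathrm U(d)$. The composition $\theta$ of these flows satisfies $\theta(w)=w+(\partial_\xi H,-\partial_xH)(w)+O(|w|^{j+1})$, because $2j-1\ge j+1$. Therefore $F\circ\kappa\circ\theta=a\xi_1+O(|w|^{j+1})$. Repeat this for $j=2,\dots,k-1$.
\end{proof}

\begin{lemma}[Quantizing tame maps]\label{lem:quant}
Let $\kappa$ be $K$-tame, $\rho\ge1$ and $\kappa_\rho(w)=\rho\kappa(w/\rho)$. There is a unitary operator $U$ with $U\scrS=\scrS$ such that, uniformly in $\kappa$ and $\rho$:
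\begin{enumerate}[label=(\roman*)]
\item $U^*\calA(\rho,K)U\subset\calA(\rho,K')$, where $K'$ depends only on $d$ and $K$;
\item the operators $W_{\kappa_\rho(w)}^*UW_w$, $|w|\le K\rho$, and their inverses are equicontinuous on $\scrS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to compositions after increasing the constants. For an element of $\mathrm U(d)$ take the metaplectic operator, which preserves the norms $\|(1+\calN)^jf\|$ defining the topology of $\scrS$.

For a shear, let $U$ be multiplication by $e^{iG(y_1)}$, where $G'(y_1)=c\rho(y_1/\rho)^j$. Conjugation by $U$ replaces $D_1/\rho$ with $D_1/\rho+c(X_1/\rho)^j$ and fixes the other components of $Z$. This gives (i). For $w=(x,\xi)$, the operator in (ii) is, up to a constant of modulus one, multiplication by $\exp\big(i\sum_{l\ge2}G^{(l)}(x_1)y_1^l/l!\big)$. Its coefficients are $G^{(l)}(x_1)=O(\rho^{2-l})=O(1)$, which gives (ii).
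\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Call $(\mathrm P_\gamma)$ the statement for a given $\gamma$. Implied constants may depend on $K$ and $N$, but not on $R$, $P$ or $u$. We may assume that $R$ is large, since $E=\{0\}$ works for bounded $R$.

\medskip\noindent\emph{1) A crude bound.}
Let $r\ge1$ and $n=\lceil r^{2+1/d}\rceil$. For $|z|\le r$ we have $\|\calN^j\varphi_z\|\lesssim r^{2j}$, so $\|(1-\Pi_n)\varphi_z\|=O(r^{-\infty})$ by \eqref{eq:herm}. After a translation, $O(r^{2d+1})$ orthogonality conditions on $u$ force $\ip u{\varphi_z}=O(r^{-\infty})\|u\|$ on any given ball of radius $r$. This proves $(\mathrm P_3)$.

It now suffices to show that $(\mathrm P_\gamma)$ implies $(\mathrm P_{\gamma/2+(2d+6)\eps})$ for every $\eps\in(0,1/4)$. Put $t=R^\eps$.

\medskip\noindent\emph{2) Elliptic points.}
Call $z\in B(0,R)$ elliptic if $|\partial^\alpha p(z)|\le|p(z)|/t$ for all $\alpha\ne0$. At such a point $|p(z)|=\nu_P(z)\gtrsim R^{-A}$, and $W_z^*PW_z=p(z)(1-Q/t)$, where $Q$ has bounded degree and coefficients. The function $f=\sum_{j<J}(Q^*/t)^j\varphi$ has bounded norm and satisfies
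\[
P^*W_zf=\overline{p(z)}\,\big(\varphi_z-t^{-J}W_z(Q^*)^J\varphi\big).
\]
Pair this with $u$ and take $J\ge N/\eps$. This gives \eqref{eq:key} at elliptic points with exponent $A$, with no condition on $u$.

Let $\Theta$ be the product of all the nonzero polynomials among the real and imaginary parts of the $\partial^\alpha p$, including $\alpha=0$. We claim that the nonelliptic points lie within $O(t)$ of $\{\Theta=0\}$.

Consider the real polynomials $f$ of degree at most $K$ such that neither $f$ nor any of its derivatives changes sign on the unit ball. They form a closed cone. If such an $f$ vanishes at $0$, then $0$ is an extremum, so its first derivatives vanish at $0$. Repeating the argument gives $f=0$. By compactness, $|\partial^\alpha f(0)|\lesssim|f(0)|$ on the cone. Rescaling, we get $|\partial^\alpha p(z)|\lesssim r^{-|\alpha|}|p(z)|$ whenever $\Theta$ has no zero in $B(z,r)$. The claim follows by taking $r$ to be a large multiple of $t$.

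\medskip\noindent\emph{3) Covering the other points by slabs.}
Apply Lemma \ref{lem:cover} to $\Theta(R\,\cdot)$ with $k\ge1/\eps$ and $\delta_0=t^2/R$, and dilate by $R$. The $O(t)$-neighbourhoods of the balls (i) are handled by step 1. They require
\begin{equation}\label{eq:count1}
O\big((R/t^2)^{2d-2}(t^2)^{2d+1}\big)=O(R^{2d-2}t^6)
\end{equation}
conditions. There remain $O((R/\rho)^{2d-2})$ patches of each size $\rho=2^it^2\le R$. Cut each of them into $O(t^{2d-1})$ pieces of diameter $O(\rho/t)$. Only the pieces that contain a point $z_0$ with $|z_0|\le3R/2$ matter. Fix such a piece and such a point.

The piece lies in $z_0+\rho\{F=0\}$, where $F$ is the rescaled equation of the graph. This $F$ satisfies the assumptions of Lemma \ref{lem:straight}; let $\kappa$ be the resulting map. Every point of the piece has the form $z_0+\kappa_\rho(w)$ with $|w|\lesssim\rho/t$ and $|\xi_1(w)|\lesssim\rho t^{-k}\le1$. The map $\kappa_\rho^{-1}$ is $O(1)$-Lipschitz on $B(0,\rho)$, and $t\le\rho/t$. So the $O(t)$-neighbourhood of the piece lies in $z_0+\kappa_\rho(\Sigma)$, where
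\[
\Sigma=\{w:\ |w|\le C\rho/t,\ |\xi_1(w)|\le Ct\}.
\]

Take $U$ from Lemma \ref{lem:quant}, and put $T=W_{z_0}U$ and $\tilde P=T^*PT$. Since $(Z+z_0)/R=(\rho/R)(Z/\rho)+z_0/R$, part (i) of that lemma gives $\tilde P\in\calA(\rho,K_1)$ with $K_1$ bounded. By part (ii), for $|w|\le\rho$ and each fixed $\beta$,
\begin{equation}\label{eq:packet}
W_{z_0+\kappa_\rho(w)}h_\beta=TW_wf_{\beta,w},\qquad\text{with $f_{\beta,w}$ in a bounded subset of $\scrS$}.
\end{equation}
If $|w|=O(\rho/t)$, then $z_0+\kappa_\rho(w)\in B(0,2R)$. Hence \eqref{eq:nu} and \eqref{eq:packet} give $\nu_{\tilde P}(w)\gtrsim\nu_P(z_0+\kappa_\rho(w))\gtrsim R^{-A}$. The derivatives of order $j>A/\eps$ of the symbol $\tilde p$ of $\tilde P$ are $O(\rho^{-j})=O(R^{-2A})$ at $w$. They cannot achieve the maximum, and so
\begin{equation}\label{eq:lowder}
\max_{|\alpha|\le A/\eps}|\partial^\alpha\tilde p(w)|\gtrsim R^{-A}\qquad\text{for }|w|=O(\rho/t).
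\end{equation}

\medskip\noindent\emph{4) From a slab to balls.}
Put $R'=\sqrt\rho$ and $\tau=R'/t$. Then $1\le\tau\le R$ and $t\le R'\le\tau R'=\rho/t$. Let $S$ be the linear map that multiplies $x_1$ by $\tau$, divides $\xi_1$ by $\tau$, and fixes the other coordinates. The unitary operator $Vf(y)=\tau^{-1/2}f(y_1/\tau,y_2,\dots,y_d)$ satisfies $V^*ZV=SZ$ and $VW_\zeta=W_{S\zeta}V$.

Let $\Gamma$ be the box on which $|x_1|,|\xi_1|\le C_1R'$ and the other coordinates have modulus at most $C_1\rho/t$. The constant $C_1$ is fixed in step 5. Cover $\Gamma$ by $O(\rho^{d-1})$ balls $B(\zeta_i,R')$ with $\zeta_i\in\Gamma$, and put
\[
T_i=TVW_{\zeta_i},\qquad P_i=T_i^*PT_i .
\]
The symbol of $P_i$ is $\tilde p(S(\zeta_i+\cdot))$, and $|S\zeta|=O(\rho/t)$ on $B(\zeta_i,2R')$. Hence $P_i\in\calA(R',K_2)$ with $K_2$ bounded. By \eqref{eq:lowder}, on $B(0,2R')$,
\[
\nu_{P_i}\gtrsim\tau^{-A/\eps}R^{-A}\ge(R')^{-A'},\qquad A'=(A+A/\eps)/\eps .
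\]
Note that $A'$ depends on neither $K$ nor $N$.

Apply $(\mathrm P_\gamma)$ to each $P_i$, with $M'=M(d,\gamma,A')$ and $N'=(N+1)/\eps$. This gives spaces $E_i$ of dimension $O(\rho^{d-1+\gamma/2})$. Require $u$ to be orthogonal to all the spaces $T_iE_i$. Since $\|P_iT_i^*u\|=\|Pu\|$, the function $v=V^*T^*u$ then satisfies
\begin{equation}\label{eq:onbox}
\sup_{\zeta\in\Gamma}|\ip v{\varphi_\zeta}|\lesssim R^{M'}\|Pu\|+R^{-N-1}\|u\| .
\end{equation}

\medskip\noindent\emph{5) Back to the slab.}
Let $z=z_0+\kappa_\rho(w)$ with $w\in\Sigma$, and let $f=f_{0,w}$. By \eqref{eq:packet} and \eqref{eq:res},
\[
|\ip u{\varphi_z}|=|\ip v{V^*W_wf}|\le\int|\ip v{\varphi_\zeta}|\,|\ip{W_{S\zeta-w}V\varphi}f|\,d\zeta .
\]
Write $S\zeta-w=(a,b)$ and $\Delta(\zeta)=|a_1|/\tau+|(a_2,\dots,a_d)|+|b|$. Since $\tau\ge1$, every derivative of $V\varphi$ at $y$ decays rapidly in $|y_1|/\tau+|(y_2,\dots,y_d)|$, uniformly in $\tau$. Integration by parts therefore bounds the last factor by $O((1+\Delta)^{-J})$ for every $J$.

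Suppose that $\Delta(\zeta)<t$. Then $|x_1(\zeta)|\le C\rho/(t\tau)+t\lesssim R'$ and $|\xi_1(\zeta)|\le(C+1)t\tau\lesssim R'$, and the other coordinates are at most $C\rho/t+t$ in modulus. Thus, for $C_1$ large enough, $\Delta\ge t$ outside $\Gamma$. Consequently
\[
|\ip u{\varphi_z}|\lesssim\tau\sup_{\zeta\in\Gamma}|\ip v{\varphi_\zeta}|+\tau\,t^{2d+1-J}\|u\| .
\]
For $J$ large, this and \eqref{eq:onbox} prove \eqref{eq:key} at $z$ with exponent $M'+1$.

We have now proved \eqref{eq:key} on the whole ball with $M=\max(A,M'+1)$. Besides \eqref{eq:count1}, the number of conditions is at most a constant times
\[
\sum_{\rho=2^it^2\le R}(R/\rho)^{2d-2}\cdot t^{2d-1}\cdot\rho^{d-1}\cdot\rho^{d-1+\gamma/2}\lesssim R^{2d-2+\gamma/2}\,t^{2d-1}.
\]
This proves $(\mathrm P_{\gamma/2+(2d+6)\eps})$.
\end{proof}

Inequality \eqref{eq:key} involves the global norm of $Pu$. A few more conditions make it local.

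\begin{corollary}\label{cor:herm}
In Proposition \ref{prop:key}, suppose that $R=2\sqrt{n+d}$ for an integer $n\ge1$. Then $\|\Pi_nv\|\lesssim R^{M+d}\|\Pi_nPv\|$ for all $v$ in a closed subspace of $L^2(\R^d)$ of codimension $O(R^{2d-2+\gamma})$.
\end{corollary}

\begin{proof}
For bounded $R$, impose $\Pi_nv=0$. Otherwise take $E$ for $N=d+1$, and require $u=\Pi_nv$ to be orthogonal to $E$. Also require the $O(n^{d-1})$ Hermite coefficients of $v$ with level in $(n-K,n+K]$ to vanish. As $P$ changes levels by at most $K$, we get $Pu=\Pi_nPv$.

By \eqref{eq:herm} and Markov's inequality, at least half of $\|u\|^2=(2\pi)^{-d}\int|\ip u{\varphi_z}|^2dz$ comes from $|z|\le R$. So $\|u\|\lesssim R^{M+d}\|Pu\|+R^{-1}\|u\|$, and the last term can be absorbed.
\end{proof}

\subsection{The case of smooth coefficients}

Fix $\eta\in(0,1/8]$, and let $\lambda$ be large. Choose a real $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=1$. For $j\in\mathbb Z^d$, the function $\psi_j(x)=\lambda^{d/2}\psi(\lambda x-j)$ is supported in the cube $Q_j=\lambda^{-1}(j+[0,1]^d)$. We work on balls
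\begin{equation}\label{eq:balls}
O=B(x_0,\delta),\qquad\lambda^{-1+4\eta}\le\delta\le\lambda^{-\eta},\qquad\text{and we put }r=\lambda^{-2\eta}\delta .
\end{equation}

\begin{lemma}[Local estimate]\label{lem:local}
For all integers $m\ge0$ and $A\ge1$ there are $M$ and $K$, depending only on $(d,m,\eta,A)$, with the following property. Let $\ell=\sum_{|\beta|\le m}c_\beta D^\beta$ be a scalar operator with $\|c_\beta\|_{C^K(O)}\le B$. Suppose that $|\partial^\alpha c_\beta(x_0)|\ge\lambda^{-A}/B$ for some $\beta$ and some $|\alpha|\le A$. Then, for all $u$ in a closed subspace of $L^2(O)$ of codimension $\lesssim\lambda^{2d\eta}(\lambda r)^{d-1}$,
\begin{equation}\label{eq:local}
|\ip u{\psi_j}|\lesssim\lambda^M\|\ell u\|_{H^{-m}(O)}+\lambda^{-d}\|u\|_{L^2(O)}\qquad\text{whenever $Q_j$ meets $B(x_0,r)$}.
\end{equation}
The constants depend only on $(d,m,\eta,A,B)$ and $\psi$.
\end{lemma}

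\begin{proof}
Put $\sigma=(r/\lambda)^{1/2}$, $n=\lceil\lambda^{1+2\eta}r\rceil$ and $R=2\sqrt{n+d}$. Then
\[
\sigma R\asymp\lambda^\eta r,\qquad R/\sigma\asymp\lambda^{1+\eta},\qquad\lambda^{2\eta}\le R\le\lambda,\qquad\lambda^{-1}\le\sigma\le1 .
\]
Let $Tf(x)=\sigma^{-d/2}f((x-x_0)/\sigma)$. For $K>A+m$, let $\ell_0$ be obtained from $\ell$ by replacing each $c_\beta$ with its Taylor polynomial of degree $K-1$ at $x_0$. Let $b(x,\xi)$ be the symbol of $\ell_0$. The operator $P=(\sigma/R)^mT^*\ell_0T$ has symbol $(\sigma/R)^mb(x_0+\sigma y,\zeta/\sigma)$ at $(y,\zeta)$. It lies in $\calA(R,K')$ with $K'$ bounded, because $\sigma R\le1\le R/\sigma$.

Points of $B(0,2R)$ correspond to points $(x,\xi)$ with $|x-x_0|\le\lambda^{-\eta}$ and $|\xi|\le\lambda^2$. Apply Taylor's formula from $x$ to $x_0$ at order $J=\lceil(A+1)/\eta\rceil$, and then exactly from $\xi$ to $0$. This gives
\[
\lambda^{-A}\lesssim|\partial_x^\alpha\partial_\xi^\beta b(x_0,0)|\lesssim\lambda^{2m}\max_{|\alpha'|\le A+J,\ \beta'}|\partial_x^{\alpha'}\partial_\xi^{\beta'}b(x,\xi)|+\lambda^{-A-1}.
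\]
Hence $\nu_P\gtrsim\lambda^{-2A-J-4m}\ge R^{-A'}$ on $B(0,2R)$, with $A'=(2A+J+4m)/(2\eta)$.

Extend $u$ by zero outside $O$ and put $v=T^*u$. Corollary \ref{cor:herm} with $\gamma=\eta$ gives a subspace of codimension $\lesssim R^{2d-2+\eta}\lesssim\lambda^{2d\eta}(\lambda r)^{d-1}$ on which
\begin{equation}\label{eq:M0}
\|\Pi_nv\|\lesssim\lambda^{M_0}\|\Pi_nPv\|,\qquad\text{with $M_0$ independent of $K$}.
\end{equation}

To bound the right side, let $f\in\calH_n$ have norm one and put $g=Tf$. By Section \ref{sub:herm}, $\|(x-x_0)^\alpha\partial^\beta g\|\lesssim(\lambda^{-\eta}\delta)^{|\alpha|}\lambda^{2|\beta|}$ for all $\alpha,\beta$. Let $\chi\in C_c^\infty(O)$ equal $1$ on $B(x_0,\delta/2)$, with $|\partial^\alpha\chi|\lesssim\delta^{-|\alpha|}$. Then $\|\chi g\|_{H^m}\lesssim\lambda^{2m}$, while $\|(1-\chi)g\|_{H^m}$ is smaller than any power of $1/\lambda$. On $O$, write
\[
\ell_0^*g=\ell^*(\chi g)+(\ell_0-\ell)^*(\chi g)+\ell_0^*((1-\chi)g).
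\]
The coefficients of $(\ell_0-\ell)^*$ are $\lesssim\delta^{K-m}$ on $O$. Pairing with $u$ and taking the supremum over $f$,
\[
\|\Pi_nPv\|\lesssim\lambda^{2m}\|\ell u\|_{H^{-m}(O)}+\lambda^{2m-\eta(K-m)}\|u\| .
\]
Put $M=M_0+2m$, and now choose $K$ with $\eta(K-m)\ge M+d$. By \eqref{eq:M0}, $\|\Pi_nv\|$ is bounded by the right side of \eqref{eq:local}.

Finally, suppose that $Q_j$ meets $B(x_0,r)$. Then $T^*\psi_j$ is supported in $|y|\le2(\lambda r)^{1/2}$, and its derivatives of order $i$ have norm $\lesssim(\lambda r)^{i/2}$. So $\|\calN^iT^*\psi_j\|\lesssim(\lambda r)^i$, and \eqref{eq:herm} gives $\|(1-\Pi_n)T^*\psi_j\|\lesssim\lambda^{-d}$. Therefore $|\ip u{\psi_j}|=|\ip v{T^*\psi_j}|\lesssim\|\Pi_nv\|+\lambda^{-d}\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\le1$ and that $\lambda$ is large. Put $\eta=\eps/(2d+4)$. A complex linear condition on a real function counts as two real conditions.

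\medskip\noindent\emph{1) Reduction to scalar equations.}
We claim that there is $M_1$ such that, for every ball $O\subset\calD$ as in \eqref{eq:balls}, at most $C\lambda^{2d\eta}(\lambda r)^{d-1}$ linear conditions on $u$ ensure
\begin{equation}\label{eq:localL}
|\ip u{\psi_j}|\lesssim\lambda^{M_1}\|Lu\|_{H^{-m}(\calD)}+\lambda^{-d}\|u\|\qquad\text{whenever $Q_j$ meets $B(x_0,r)$}.
\end{equation}
Under (H1), compactness of $\overline\calD$ gives $A$ such that the derivatives of order at most $A$ of the coefficients have no common zero. Lemma \ref{lem:local} then applies to $L$ directly.

Assume (H2). In rotated coordinates, the coefficient $a$ of $\partial_1^m$ is uniformly injective on $O$. Multiplying $L$ by $(a^Ta)^{-1}a^T$ expresses $\partial_1^mu$ through $Lu$ and the derivatives $\partial^\alpha u$ with $|\alpha|\le m$ and $\alpha_1<m$. Given $m'\ge m$, let $\mathbf u$ be the list of the components of all $\partial^\alpha u$ with $|\alpha|\le m'$ and $\alpha_1<m$. Fix a component $u_l$ of $u$. Differentiation and induction on $\beta_1$ give, on $O$,
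\begin{equation}\label{eq:elim}
(\partial^\beta u_l)_{|\beta|\le m'}=b(x)\,\mathbf u+GLu .
\end{equation}
Here $b$ is a matrix function, and $G$ is a matrix of differential operators of order at most $m'-m$. The matrix $b$ has $\binom{m'+d}d$ rows and $I\le qm\binom{m'+d-1}{d-1}$ columns. Fix $m'=m'(d,m,q)$ so that there are more rows than columns.

The rank of $b$ may vary, so we look for an approximate relation between its rows. Let $M(A)$ be the exponent of Lemma \ref{lem:local} for order $m'$. Put $A_0=1$, and choose integers $A_1,\dots,A_{I+1}$ successively with
\[
\eta(A_{i+1}-m')\ge M(A_i)+d .
\]
Call an $i\times i$ minor of $b$ large if one of its derivatives of order at most $A_i$ has modulus at least $\lambda^{-A_i}$ at $x_0$. The empty minor equals $1$ and is large. Take a large minor of maximal size $i$, and add any other row of $b$ to its rows. Let $c(x)$ be the row vector whose entries at these $i+1$ places are the signed $i\times i$ minors of the resulting $(i+1)\times i$ matrix, and whose other entries are zero.

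One entry of $c$ is the large minor, up to sign. By Laplace expansion, each entry of $cb$ is zero or, up to sign, a minor of size $i+1$. No such minor is large, so Taylor's formula gives
\[
\|cb\|_{C^{m'}(O)}\lesssim\lambda^{-A_{i+1}}+\delta^{A_{i+1}-m'}\lesssim\lambda^{-M(A_i)-d}.
\]
By \eqref{eq:elim}, the scalar operator $\ell=\sum_\beta c_\beta\partial^\beta$ satisfies
\[
\|\ell u_l\|_{H^{-m'}(O)}\lesssim\|Lu\|_{H^{-m}(\calD)}+\lambda^{-M(A_i)-d}\|u\| .
\]
It also satisfies the assumptions of Lemma \ref{lem:local} with $A=A_i$, since undoing the rotation only changes constants. Doing this for each $l$ proves \eqref{eq:localL} with $M_1=\max_{i\le I}M(A_i)$. This exponent, and the number of derivatives of the $a_\alpha$ that were used, depend only on $(d,m,q,\eps)$.

\medskip\noindent\emph{2) Covering the domain.}
For each $\delta=2^{-i}\lambda^{-\eta}\ge\lambda^{-1+4\eta}$, consider the points of $\calD$ whose distance to $\partial\calD$ lies in $[\delta,2\delta)$, or in $[\delta,\infty)$ if $i=0$. As $\calD$ is Lipschitz, the $r$-neighbourhood of this set has volume $\lesssim\lambda^\eta\delta$. The set is therefore covered by $\lesssim\lambda^{3\eta}r^{1-d}$ balls $B(x_0,r)$ centered in it. Impose the conditions of step 1 for all these balls. Their total number is $\lesssim\lambda^{d-1+(2d+3)\eta}\log\lambda$.

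The cubes $Q_j$ that meet $\calD$ but none of these balls lie within $C\lambda^{-1+4\eta}$ of $\partial\calD$. There are $\lesssim\lambda^{d-1+4\eta}$ of them. For each, impose $\ip{\tilde u}{\psi_j}=0$, where $\tilde u\in H^s(\R^d)$ is the extension of $u$ of least norm, which depends linearly on $u$. In all we have imposed $O(\lambda^{d-1+\eps})$ conditions.

\medskip\noindent\emph{3) Summation.}
Let $s\le1$. The Poincar\'e inequality on $Q_j$ reads $\|\tilde u\|_{L^2(Q_j)}^2\lesssim|\ip{\tilde u}{\psi_j}|^2+\lambda^{-2s}[\tilde u]_{s,Q_j}^2$. Here the bracket is the Gagliardo seminorm, or the $L^2$ norm of the gradient if $s=1$. Sum over the $O(\lambda^d)$ cubes that meet $\calD$, and use \eqref{eq:localL}. With $M=M_1+d/2$,
\[
\|u\|\lesssim\lambda^{-s}\|u\|_{H^s}+\lambda^M\|Lu\|_{H^{-m}}+\lambda^{-d/2}\|u\| .
\]
The last term is absorbed. For $s>1$, use the conditions and the inequality for $s=1$. By \eqref{eq:interp}, $\lambda^{-1}\|u\|_{H^1}\le\theta\|u\|+C_\theta\lambda^{-s}\|u\|_{H^s}$ for any $\theta>0$, so the same inequality follows.

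Finally, apply Section \ref{sub:sv} to $H^s(\calD)$ with the Hilbert norm $(\lambda^{-2s}\|u\|_{H^s}^2+\lambda^{2M}\|Lu\|_{H^{-m}}^2)^{1/2}$. This gives \eqref{eq:main}.
\end{proof}

\begin{remark}[One cannot take $\eps=0$]\label{rk:eps}
Let $a$ be a smooth real function with infinitely many nondegenerate local maxima $t_1,t_2,\dots$ in $(0,2\pi)$. On $\calD=(0,2\pi)^d$, the operator $L=\partial_1+ia'(x_1)\partial_2$, seen as a real system, satisfies (H2). Fix $J$, and take cutoffs $\chi_l$ with small disjoint supports, equal to $1$ near $t_l$, for $l\le J$. Consider the functions
\[
\chi_l(x_1)\,e^{\xi_2a(x_1)}e^{i(\xi_2x_2+\dots+\xi_dx_d)},\qquad\xi\in\mathbb Z^{d-1},\quad c\lambda\le\xi_2\le|\xi|\le2c\lambda .
\]
They are orthogonal in $L^2$ and in $H^1$, and their images under $L$ are orthogonal. On their span, $\|u\|_{H^1}\le3c\lambda\|u\|$ for large $\lambda$, and $\|Lu\|/\|u\|$ is exponentially small. If $c$ is small in terms of $C$, the second inequality of \eqref{eq:main} with $s=1$ gives $\dist(u,E_\lambda)\le\|u\|/2$ on this span. This forces $\dim E_\lambda\gtrsim J\lambda^{d-1}$ for large $\lambda$, and $J$ is arbitrary.
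\end{remark}

\subsection{The case of nonlinear equations}

Let $F$ be a smooth $\R^{q'}$-valued function of $x\in\R^d$ and of $(u_\alpha)_{|\alpha|\le m}$, $u_\alpha\in\R^q$. Write $F[u](x)=F(x,(\partial^\alpha u(x))_\alpha)$, and let $L_u=\sum_\alpha(\partial F/\partial u_\alpha)[u]\,\partial^\alpha$ be the linearization at $u$. Define
\[
\calC^s(F,B)=\{u:\ \|u\|_{H^s(\calD)}\le B,\ F[u]=0\text{ in }\calD,\ L_u\text{ satisfies (H2) with constant }B\}.
\]

\begin{theorem}[A nonlinear PDE removes one dimension]\label{thm:nl}
For every $\eps>0$ there is $s_0=s_0(d,m,q,\eps)$ such that, for all $F$, $B$ and $s\ge s_0$,
\[
\Ent(\vartheta,\calC^s(F,B))\lesssim\vartheta^{-(d-1+\eps)/s},\qquad0<\vartheta\le1 .
\]
The same bound holds for every $s>0$ for the class $\calB^s_L=\{u:\|u\|_{H^s}\le1,\ Lu=0\}$, when $L$ is linear and nondegenerate.
\end{theorem}

For the whole Sobolev ball, the entropy is of order $\vartheta^{-d/s}$.

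\begin{proof}
Take $M$ and $K$ from Theorem \ref{thm:main}, and put $s_0=K+M+2(m+d)+1$. Write $\calC=\calC^s(F,B)$. By Sobolev embedding, the operators $L_v$, $v\in\calC$, have coefficients bounded in $C^K$. So \eqref{eq:main} holds for all of them with the same constant.

Fix $v\in\calC$. Let $u\in\calC$ satisfy $\|u-v\|\le\vartheta$, and put $w=u-v$. Since $F[u]=F[v]$, Taylor's formula and \eqref{eq:interp} give
\[
\|L_vw\|\lesssim\|w\|_{C^m}^2\lesssim\|w\|_{H^{m+d}}^2\lesssim\vartheta^{2-2(m+d)/s}.
\]
Apply \eqref{eq:main} to $L_v$ with $\lambda=(C_1/\vartheta)^{1/s}$. For $C_1$ large, the first term is at most $\vartheta/16$. The second is $O(\vartheta^{2-(M+2m+2d)/s})$, which is at most $\vartheta/16$ for $\vartheta$ below some $\vartheta_0$ independent of $u$ and $v$.

So $w$ lies within $\vartheta/8$ of the ball of radius $\vartheta$ in $E_\lambda$. That ball has a $\vartheta/8$-net with at most $17^{\dim E_\lambda}$ points. Hence $\calC\cap B(v,\vartheta)$ is covered by that many balls of radius $\vartheta/4$, and thus by that many balls of radius $\vartheta/2$ centered in $\calC$. It follows that
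\[
\Ent(\vartheta/2,\calC)\le\Ent(\vartheta,\calC)+C\vartheta^{-(d-1+\eps)/s},\qquad\vartheta\le\vartheta_0 .
\]
Since $\Ent(\vartheta_0,\calC)$ is finite, summing over dyadic $\vartheta$ proves the bound. For $\calB_L^s$ we have $Lw=0$, and the argument needs no restriction on $s$.
\end{proof}

\section{Gaussian processes and minimax rates}\label{sec:gp}

Let $L$ be nondegenerate, let $H^s_L=\{u\in H^s(\calD):Lu=0\}$, and let $e_j$ and $\sigma_j$ be as in Section \ref{sub:sv} for this space. Theorems \ref{thm:main} and \ref{thm:nl}, together with (R1), give the following rates at once.

\begin{theorem}[Widths and minimax rates]\label{thm:rates}
Let $\eps>0$. Then $\sigma_j\lesssim j^{-s/(d-1+\eps)}$ for every $s>0$. Moreover
\[
\calR_n(\calC)\lesssim n^{-2s/(2s+d-1+\eps)}
\]
for $\calC=\calB^s_L$ with $s>d/2$, and for $\calC=\calC^s(F,B)$ with $s\ge s_0(d,m,q,\eps)$.
\end{theorem}

\subsection{A Gaussian process model for any scalar linear PDE}

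Let $q=1$ and $s>d/2$. The reproducing kernel of $H^s(\calD)$ is a Mat\'ern covariance function of index $s-d/2$. Let $k$ be the reproducing kernel of the closed subspace $H^s_L$. It is the covariance of the Mat\'ern process conditioned on the vanishing of its integrals against $L^*\phi$ for all $\phi\in C_c^\infty(\calD)$.

\begin{proposition}[Mat\'ern processes conditioned on a PDE]\label{prop:gp}
Let $U\sim GP(0,k)$ be measurable, and let $\eps\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $LU=0$ in the sense of distributions, and $U\in H^{s'}(\calD)$ for all $s'<s-(d-1)/2$.
\item Let $\theta_n=n^{-2s/(2s+d-1+\eps)}$. In the model of Section \ref{sub:risk}, the Kriging mean $\tilde m$ of the prior $GP(0,k/(n\theta_n))$ satisfies $\mathbb E\|\tilde m-u\|^2\lesssim\theta_n$, uniformly in $u\in\calB^s_L$.
\item For each $n$ there are at most $n$ points such that the Kriging mean built on exact values at these points satisfies $\|\tilde m-u\|\lesssim n^{-s/(d-1+\eps)}$, uniformly in $u\in\calB^s_L$.
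\end{enumerate}
\end{proposition}

The unconditioned Mat\'ern process has its paths in $H^{s'}$ only for $s'<s-d/2$. By (i), conditioning on any nondegenerate PDE gains at least half a derivative.

\begin{proof}
(i) The kernel $k$ is bounded and continuous, since $H^s$ embeds in a H\"older space. Each $k(x,\cdot)$ lies in $H^s_L$, so \cite[Proposition 3.5]{HNR} gives the first claim. Next, $U=\sum_jG_je_j$ in $L^2(\mathbb P\otimes dx)$, with independent standard Gaussian variables $G_j$. By \eqref{eq:interp}, $\sum_j\|e_j\|_{H^{s'}}^2\lesssim\sum_j\sigma_j^{2(1-s'/s)}$ for $0\le s'\le s$. By Theorem \ref{thm:rates} this is finite if $2(s-s')>d-1$. The series then converges almost surely in $H^{s'}$.

(ii) The Kriging mean minimizes $n^{-1}\sum_i(Y_i-f(x_i))^2+\theta_n\|f\|_{H^s}^2$ over $f\in H^s_L$. For a bounded kernel and $\theta_n\ge1/n$, the Hilbert space form of \cite[Theorem 1]{MR} gives
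\[
\mathbb E\|\tilde m-u\|^2\lesssim\theta_n\|u\|_{H^s}^2+\frac1n\sum_j\frac{\sigma_j^2}{\sigma_j^2+\theta_n}.
\]
By Theorem \ref{thm:rates}, the sum is $O(\theta_n^{-(d-1+\eps)/(2s)})=O(n\theta_n)$.

(iii) By \cite[Theorem 1]{KU}, some linear method using $n$ point values has squared worst case error on $\calB_L^s$ at most $CJ^{-1}\sum_{j\ge J}\sigma_j^2$, with $J\gtrsim n/\log(n+1)$. The residual $u-\tilde m$ lies in $\calB^s_L$ and vanishes at these points. The method returns zero for it, so $\|u-\tilde m\|^2$ obeys the same bound. Apply Theorem \ref{thm:rates} with $\eps/2$.
\end{proof}

\subsection{Optimality of the exponent}

No lower bound holds for all smooth operators, since there are complex vector fields whose only $C^1$ solutions near a point are the constants \cite{Nir}. For analytic operators, and for the wave equation, exactly one dimension is removed.

\begin{proposition}[Lower bounds]\label{prop:lower}
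In each of the following cases,
\[
\sigma_j=j^{-s/(d-1)+o(1)}\quad(s>0),\qquad\calR_n(\calB^s_L)=n^{-2s/(2s+d-1)+o(1)}\quad(s>d/2).
\]
\begin{enumerate}[label=(\roman*)]
\item $L$ is a square system of order $m\ge1$ with analytic coefficients that satisfies (H2) near $0$, and $\calD=B_r:=B(0,r)$, for almost every sufficiently small $r$.
\item $L=\partial_t^2-c(y)^2\Delta_y$ with $c$ smooth and positive on $\R^{d-1}$, and $\calD$ is any bounded Lipschitz domain.
\end{enumerate}
\end{proposition}

\begin{proof}
The class $\calB^s_L$ contains the $L^2$ ball of radius $\sigma_J$ in the span of $e_1,\dots,e_J$. By Theorem \ref{thm:rates} and (R2), it suffices to bound $\sigma_j$ from below.

(i) After a rotation, the hyperplane $x_1=0$ is noncharacteristic at $0$. Let $\Delta_\rho\subset\mathbb C^d$ be the polydisc of radius $\rho$. As Cauchy data, prescribe a real polynomial $f(x_2,\dots,x_d)$ for the first component of $u$, and zero for the rest. By the linear Cauchy--Kovalevskaya theorem, there is $r_0\in(0,1/8)$, independent of $f$, such that the solution is holomorphic on $\Delta_{8r_0}$ and bounded there by $C\sup_{\Delta_1}|f|$. Let $V_N$ be the space of these solutions with $\deg f\le N$. Its dimension $J$ is of order $N^{d-1}$.

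For $u\in V_N$, the growth bound for polynomials gives $\sup_{\Delta_{8r_0}}|u|\le C^N\sup_{\Delta_{4r_0}}|u|$. Fix $r_1\in(0,r_0)$. By the two constants theorem, $\sup_{\Delta_{4r_0}}|u|\lesssim\|u\|_{L^2(B_{r_1})}^\theta\sup_{\Delta_{8r_0}}|u|^{1-\theta}$ for some $\theta>0$. Hence
\begin{equation}\label{eq:doubling}
\sup_{\Delta_{8r_0}}|u|\le C^N\|u\|_{L^2(B_{r_1})},\qquad u\in V_N .
\end{equation}

Let $G_N(r)$ be the Gram matrix in $L^2(B_r)$ of a basis of $V_N$ that is orthonormal in $L^2(B_{r_1})$. By \eqref{eq:doubling}, the nondecreasing functions $\Phi_N=(NJ)^{-1}\log\det G_N$ are uniformly bounded on $[r_1,2r_0]$. Take $N=2^i$. By the weak type maximal inequality,
\begin{equation}\label{eq:goodr}
\Phi_N(r+t)-\Phi_N(r)\le i^2t\qquad\text{for all }t\in(0,r_0]
\end{equation}
holds for $r\in[r_1,r_0]$ outside a set of measure $O(i^{-2})$. By the Borel--Cantelli lemma, almost every $r$ satisfies \eqref{eq:goodr} for all large $i$. Fix such an $r$, and put $\Lambda=Ni^4$.

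The eigenvalues of $G_N(r+t)$ relative to $G_N(r)$ are at least $1$. By \eqref{eq:goodr}, at most $J/i^2$ of them exceed $e^{\Lambda t}$. Intersect the spans of the other eigenvectors over $t=2^{-l}r_0$, $0\le l\le2i$. For large $i$ we obtain a subspace $V'_N$ of dimension at least $J/2$. Rounding $t$ up to one of these values gives
\[
\|u\|_{L^2(B_{r+t})}\le2e^{\Lambda t}\|u\|_{L^2(B_r)},\qquad u\in V'_N,\quad0\le t\le r_0 .
\]

Let $u\in V'_N$ have norm one in $L^2(B_r)$, and let $e\in\R^d$ be a unit vector. The function $h(\zeta)=\log\|u(\cdot+\zeta e)\|_{L^2(B_r)}$ is subharmonic on $|\zeta|\le r_0$. It is at most $CN$ there by \eqref{eq:doubling}, and at most $\log2+\Lambda|\zeta|$ for real $\zeta$. On the upper half disc, the harmonic function
\[
H(\zeta)=\operatorname{Re}\zeta+\tfrac2\pi\operatorname{Im}\big(\zeta\log(3r_0/\zeta)\big)
\]
equals $|\zeta|$ on the diameter and has a positive minimum on the arc. So $h\le\log2+C\Lambda H$ there, and the lower half disc is symmetric. Hence $h\le C$ for $|\zeta|\le1/(\Lambda\log\Lambda)$.

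Cauchy's formula now gives $\|(e\cdot\nabla)^lu\|_{L^2(B_r)}\lesssim(\Lambda\log\Lambda)^l$ for each $l$. The operators $(e\cdot\nabla)^l$ span all derivatives of order $l$. With \eqref{eq:interp}, we obtain $\|u\|_{H^s}\lesssim(N\log^5N)^s\|u\|$ on $V'_N$. By the min-max principle, $\sigma_j\gtrsim j^{-s/(d-1)}(\log j)^{-5s}$ for large $j$. As $r_1$ is arbitrary, this holds for almost every $r<r_0$.

(ii) We may take $c$ constant outside a large ball. After a translation in $t$, $\calD$ contains a cylinder $(-T,T)\times B(y_0,2\rho)$ with $T\sup c\le\rho$. The operator $A=-c^2\Delta_y$ is self-adjoint and nonnegative on $L^2(c^{-2}dy)$. For $f\in C_c^\infty(B(y_0,\rho))$, put $u=\cos(t\sqrt A)f$.

The energy estimates give $\|u\|_{H^s(\calD)}\lesssim\|f\|_{H^s}$. For $|t|<T$, $u$ is supported in the cylinder by finite speed of propagation. Since $\inf_\omega\int_{-T}^T\cos^2(t\omega)\,dt>0$, the spectral theorem gives $\|u\|_{L^2(\calD)}\gtrsim\|f\|$. Letting $f$ range over the span of $j$ disjoint bumps of width of order $j^{-1/(d-1)}$, we get $\sigma_j\gtrsim j^{-s/(d-1)}$.
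\end{proof}

\begin{example}[Incompressible flows in three dimensions]
On $\calD=(0,1)\times B(0,1)\subset\R^{1+3}$, consider the equations
\[
\partial_tv+v\cdot\nabla v+\nabla p=\mu\Delta v,\qquad\operatorname{div}v=0,
\]
with a fixed viscosity $\mu\ge0$ and no initial or boundary condition. Let $\calC$ be the set of velocities $v$ of the solutions with $\|(v,p)\|_{H^s}\le B$. We claim that, for every $\eps>0$ and all large $s$,
\[
n^{-2s/(2s+3)}\lesssim\calR_n(\calC)\lesssim n^{-2s/(2s+3+\eps)} .
\]

If $\mu=0$, the principal symbol of the linearization at $(\tau,\xi)$ has determinant $\pm(\tau+v\cdot\xi)^2|\xi|^2$. As $v$ is bounded, (H2) holds uniformly. If $\mu>0$, replace the divergence constraint with its consequence $\Delta p+\operatorname{tr}((\nabla v)^2)=0$. The principal symbol is then $\operatorname{diag}(-\mu|\xi|^2I_3,|\xi|^2)$, and (H2) holds again. Theorem \ref{thm:nl} and (R1) give the upper bound.

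For the lower bound, note that $v=\nabla\phi$ and $p=-\partial_t\phi-|\nabla\phi|^2/2$ solve the equations whenever $\phi$ is harmonic in space. Let $\phi$ range over the span of the products of $\cos(\pi lt)$, $l\le N$, with homogeneous harmonic polynomials of degree between $N$ and $2N$. This space has dimension of order $N^3$, and $\|v\|_{H^s}+\|\partial_t\phi\|_{H^s}\lesssim N^s\|v\|$ on it. Since $H^s$ is an algebra, $\calC$ contains all these velocities with $\|v\|\le cN^{-s}$. Apply (R2) with $N\asymp n^{1/(2s+3)}$.
\end{example}

\section{Conclusion and perspectives}\label{sec:concl}

A nondegenerate PDE constraint lowers the dimension in widths, entropy and regression rates from $d$ to at most $d-1$, up to an arbitrarily small loss. This does not depend on the type of the equation or on any well-posed problem for it. For scalar linear equations, the gain is realized by a Gaussian process whose sample paths are distributional solutions.

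Several questions are not settled here. Remark \ref{rk:eps} shows that some loss is unavoidable in \eqref{eq:main}, but we do not know whether it is needed for exact solutions or for analytic coefficients. The exponent $M$, and with it the threshold $s_0$ for nonlinear equations, grows very quickly as $\eps\to0$ in our proof. We therefore say nothing about rough solutions of nonlinear equations, or about the optimal dependence on a model error. Finally, Proposition \ref{prop:gp} does not provide an efficient way to compute the covariance function $k$.

\end{document}
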